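\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\title{Drawing Pseudocircles with Convex Curves:
Counterexamples to a Conjecture of Gr\"unbaum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Gr\"unbaum (1972) asserts that every digon-free
arrangement of pairwise intersecting pseudocircles can be drawn with convex
curves.

In this paper the conjecture is disproved. If the outer cell is prescribed,
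there is a simple counterexample with 18 pseudocircles, and deciding whether a
convex drawing exists is $\exists\RR$-hard. If the outer cell may be chosen
freely, there is a simple counterexample with 108 pseudocircles.

We also determine how far from convex a drawing may have to be. For infinitely
many~$n$ we construct a simple digon-free arrangement of $n$ pairwise
intersecting pseudocircles such that every drawing, with any outer cell, has
$\Omega(n^2)$ points of local non-convexity. This is best possible up to the
constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An \emph{arrangement of pseudocircles} is a finite set of simple closed curves
on the sphere, any two of which are either disjoint or share exactly two
points, where they cross. We call it \emph{intersecting} if no two curves are
disjoint, and \emph{simple} if no point lies on three curves. The crossings are
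the \emph{vertices} of the arrangement. They cut the curves into \emph{edges},
and the components of the complement of the curves are the \emph{cells}. A
\emph{digon} is a cell bounded by two edges, and an arrangement without digons
is \emph{digon-free}.

Let $o$ be a point which lies on none of the curves. A \emph{drawing} of the
arrangement is its image under a homeomorphism from the sphere minus $o$ to the
plane. The cell containing $o$ is the \emph{outer cell}. A drawing is
\emph{convex} if each of its curves bounds a convex set.

Drawings with proper circles do not always exist. Linhart and
Ortner~\cite{LO05} found an example with five pseudocircles, Kang and
M\"uller~\cite{KM14} showed that there is no smaller one, and Felsner and
Scheucher~\cite{FS20} studied the phenomenon systematically. Convex curves are
far more flexible. Suppose, for instance, that an intersecting arrangement is
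\emph{cylindrical}, i.e., that two of its cells are separated by every
pseudocircle. Then the pseudocircles can be represented as graphs of smooth
$2\pi$-periodic functions $g_i$ (cf.~\cite{ANPPSS04,FRS22}), and for small
$\delta>0$ the curves with polar equations $r=1+\delta g_i(\theta)$ form a
convex drawing. A more general result of this kind is due to Bultena,
Gr\"unbaum, and Ruskey~\cite{BGR99}.

Gr\"unbaum's monograph~\cite{Gr72}, in which all arrangements of pseudocircles
are intersecting, is the origin of many problems in the area. His conjecture on
triangles was disproved in~\cite{FS21}, and his conjecture on digons was proved
in~\cite{ADKPR25}. The following conjecture is also attributed to
him;\footnote{We state the conjecture in present-day terminology and have not
compared the wording with the monograph. Our counterexamples refute even the
weakest reading, in which the arrangement is simple and the outer cell may be
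chosen freely.} see \cite{BGR99,LO08,KM14} for earlier work on convex drawings.

\begin{conjecture}[Gr\"unbaum~\cite{Gr72}]
\label{conj:G}
Every digon-free intersecting arrangement of pseudocircles has a convex
drawing.
\end{conjecture}

The closest earlier result that we know of is due to Kang and
M\"uller~\cite{KM14}. They allow disjoint pseudocircles and prove that the
existence of a convex drawing is then NP-hard to decide, by a reduction from
the stretchability of pseudoline arrangements. From them we borrow the idea of
representing a pseudoline by two discs, one on either side. Disjoint convex
discs are separated by a straight line, but in the setting of
Conjecture~\ref{conj:G} no two discs are disjoint. We therefore let the two
discs overlap in a thin lens and consider a shortest path in this lens.

\paragraph*{Results and outline}

In Section~\ref{sec:lenses} we show that such shortest paths straighten the
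pseudolines wherever the discs are locally convex.

In Section~\ref{sec:plane} we treat drawings with a prescribed outer cell. We
obtain a simple digon-free intersecting arrangement of 18 pseudocircles without
a convex drawing of this kind, and we show that the associated decision problem
is $\exists\RR$-hard. These arrangements are cylindrical, so they do have
convex drawings with another outer cell.

In Section~\ref{sec:sphere} we exclude all outer cells at once by placing an
obstruction on each edge of a tetrahedron. This disproves
Conjecture~\ref{conj:G}, and it does so in a quantitative form. Call a boundary
point $z$ of a closed topological disc $D\subset\RR^2$ \emph{reflex} if there
is no ball $N$ centered at $z$ for which $D\cap N$ is convex. For a polygon
these are the usual reflex vertices, and a convex disc has no reflex points.
The reflex points of a drawing are those of the discs bounded by its curves.
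Our main result, Theorem~\ref{thm:main}, provides simple digon-free
intersecting arrangements of $n$ pseudocircles all of whose drawings have
$\Omega(n^2)$ reflex points. On the other hand, $O(n^2)$ reflex points always
suffice.

Section~\ref{sec:discussion} contains some remarks and open questions.

\section{Thin lenses}
\label{sec:lenses}

In this section we describe the local configuration from which all our
examples are built.

Throughout, $\LL$ is a simple arrangement of $m\ge3$ pseudolines. We represent
it by continuous piecewise linear functions $f_1,\dots,f_m\colon\RR\to\RR$ with
finitely many pieces, e.g., by a wiring diagram~\cite{Go80}. Any two of the
graphs share exactly one point, they cross there, its abscissa lies in
$(-1,1)$, and no third graph passes through it. The arrangement is
\emph{stretchable} if a homeomorphism of the plane maps all the graphs to
straight lines. We use two classical facts. There is a simple arrangement of
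nine pseudolines which is not stretchable (Ringel~\cite{Ri56}), and deciding
whether a simple arrangement of pseudolines is stretchable is complete for the
existential theory of the reals $\exists\RR$ (Mn\"ev~\cite{Mn88}, see also
Shor~\cite{Sh91}).

\subsection{Doubling the pseudolines}
\label{subsec:doubling}

A \emph{box} of $\LL$ is a rectangle $W=[x_0,x_1]\times[y_0,y_1]$ with
$-1\le x_0<x_1\le1$, together with a set $J$ of at least three indices, such
that $y_0<f_i<y_1$ on $[x_0,x_1]$ for all $i\in J$ and all crossings among
these pseudolines lie in the interior of $W$. The box is \emph{bad} if the
subarrangement $(f_i)_{i\in J}$ is not stretchable.

Fix a finite set of boxes. For $\varepsilon>0$ and $i\ne j$ let
\[
  I_{ij}=\{x\in[-1,1] : |f_i(x)-f_j(x)|\le2\varepsilon\}.
\]
We choose $\varepsilon$ so small that the following conditions hold.
\begin{enumerate}[(E1)]
\item Each $I_{ij}$ is an interval contained in $(-1,1)$ on which $f_i-f_j$ is
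  strictly monotone.
\item If $i,j,k$ are distinct, then $I_{ij}\cap I_{ik}=\emptyset$.
\item For each of the fixed boxes and all distinct $i,j\in J$, we have
  $I_{ij}\subset(x_0,x_1)$, and $y_0+\varepsilon<f_i<y_1-\varepsilon$ on
  $[x_0,x_1]$.
\end{enumerate}
Let $K$ exceed the absolute values of all slopes of the $f_i$, and define
\[
  h(x)=K\max\{0,|x|-1\},\qquad
  a_i=f_i-\varepsilon+h,\qquad
  b_i=f_i+\varepsilon-h.
\]
We identify functions with their graphs. In our arrangements $a_i$ will be part
of the boundary of a disc lying above it, and $b_i$ will be part of the
boundary of a disc lying below it. The two discs will intersect in the
\emph{lens}
\[
  L_i=\{(x,y) : a_i(x)\le y\le b_i(x)\}.
\]
This is a closed topological disc which extends over the interval
$|x|\le1+\varepsilon/K$. Over $[-1,1]$ it is the strip
$|y-f_i(x)|\le\varepsilon$.

\begin{lemma}
\label{lem:crossings}
The curves $a_1,\dots,a_m,b_1,\dots,b_m$ have the following properties.
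\begin{enumerate}[(a)]
\item For $i\ne j$, the curves $a_i$ and $a_j$ share exactly one point, which
  is a crossing at the abscissa where $f_i=f_j$. The same holds for $b_i$ and
  $b_j$.
\item For all $i$ and $j$, the curves $a_i$ and $b_j$ share exactly two points.
  Both are crossings, and $a_i<b_j$ holds precisely between them.
\item Between these two points, $a_i$ crosses some $a_k$ and $b_j$ crosses some
  $b_l$.
\item No three of the curves have a common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $a_i-a_j=b_i-b_j=f_i-f_j$.

For (b) consider $d=a_i-b_j=f_i-f_j-2\varepsilon+2h$. By the choice of $K$,
this function is strictly decreasing on $(-\infty,-1]$ and strictly increasing
on $[1,\infty)$, and it tends to $+\infty$ in both directions. If $i=j$, then
$d=-2\varepsilon$ on $[-1,1]$, so $d$ has one zero on either side of this
interval. If $i\ne j$, then by (E1) the function $d$ has exactly one zero in
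$[-1,1]$, and it is negative at one end of this interval and positive at the
other. Hence it has exactly one further zero. In both cases $d$ changes sign at
its zeros.

For $i=j$ the two zeros enclose $[-1,1]$, which gives (c). For $i\ne j$ we have
$d=-2\varepsilon$ at the abscissa where $f_i=f_j$. There $a_i$ crosses $a_j$
and $b_j$ crosses $b_i$.

Finally, among three concurrent curves two would be of the same kind, say $a_i$
and $a_j$. They meet at the abscissa $x\in I_{ij}$ with $f_i(x)=f_j(x)$. At
this abscissa $b_i$ and $b_j$ are higher by $2\varepsilon$, and by (E2) we have
$|f_k(x)-f_i(x)|>2\varepsilon$ for all other $k$. So no third curve passes
through the point, which proves (d).
\end{proof}

\subsection{Shortest paths}
\label{subsec:paths}

In the next lemma, a part of the plane which contains the lenses and the fixed
boxes is regarded as a part of the sphere.

\begin{lemma}
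\label{lem:straight}
Let $(W,J)$ be one of the fixed boxes and suppose that it is bad. For $i\in J$
let $A_i$ and $B_i$ be closed topological discs on the sphere with
$A_i\cap B_i=L_i$ and $W\subseteq A_i\cup B_i$. Let $o$ be a point in none of
these discs, and let $\varphi$ be a homeomorphism from the sphere minus $o$ to
the plane. Then $\varphi(W)$ contains a reflex point of $\varphi(A_i)$ or of
$\varphi(B_i)$ for some $i\in J$.
\end{lemma}

\begin{proof}
Suppose that there is no such point. We show that $(f_i)_{i\in J}$ is
stretchable.

\paragraph{Claim 1.}
For every $i\in J$ there is an arc $\sigma_i\subseteq L_i\cap W$ from the left
side of $W$ to the right side of $W$, otherwise disjoint from $\partial W$,
such that $\varphi(\sigma_i)$ is a straight segment.

\begin{proof}
Choose interior points $s$ and $t$ of $L_i$ with abscissas smaller than $x_0$
and larger than $x_1$, respectively. The interior of $\varphi(L_i)$ is open and
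connected, so it contains a polygonal path from $\varphi(s)$ to $\varphi(t)$.
Since $\varphi(L_i)$ is compact, there is a shortest path $\gamma$ between
these points in $\varphi(L_i)$. This path is a simple arc.

The arc $\varphi^{-1}(\gamma)$ has a subarc $\sigma_i$ which starts on the line
$x=x_0$, ends on the line $x=x_1$, and otherwise stays strictly between these
lines. By (E3) it lies in $W$ and avoids the top and bottom sides of $W$.

Let $z\in\varphi(\sigma_i)$. For each of the discs $\varphi(A_i)$ and
$\varphi(B_i)$, the point $z$ is an interior point or a boundary point which is
not reflex. Hence a small ball $N$ centered at $z$ meets both discs in convex
sets, and $\varphi(L_i)\cap N$ is convex. It follows that the shortest path
$\gamma$ is straight near $z$. Thus $\varphi(\sigma_i)$ is locally straight
everywhere, i.e., it is a segment.
\end{proof}

\paragraph{Claim 2.}
Any two of the arcs $\sigma_i$ share exactly one point, where they cross. Along
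$\sigma_i$ the crossings occur in the same order as the corresponding crossings
along $f_i$.

\begin{proof}
By (E3) the lenses $L_i$, $i\in J$, are pairwise disjoint on the left and right
sides of $W$. So the endpoints of the arcs appear on these sides in the same
order as the pseudolines. In particular, the endpoints of $\sigma_i$ and
$\sigma_j$ alternate along $\partial W$, and the two arcs intersect. Neither
arc contains an endpoint of the other. As their images are segments, they share
only one point~$z_{ij}$, and they cross there. Since $z_{ij}\in L_i\cap L_j$,
its abscissa lies in $I_{ij}$.

Let $k\in J$ be a third index. By (E2) we have $f_i-f_k>2\varepsilon$ on all of
$I_{ij}$ or $f_i-f_k<-2\varepsilon$ on all of $I_{ij}$. In the first case the
crossing of $f_i$ and $f_j$ lies above $f_k$. Moreover, the vertical segment
from $z_{ij}$ to the top side of $W$ misses $L_k$, so $z_{ij}$ lies in the
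upper component of $W\setminus\sigma_k$. The second case is symmetric.

Now $z_{ij}$ precedes $z_{ik}$ on $\sigma_i$ if and only if it lies on the same
side of $\sigma_k$ as the left endpoint of $\sigma_i$. The analogous rule
holds for the pseudolines, and so the two orders agree.
\end{proof}

By Claim~2, the arcs $\sigma_i$ form in $W$ an arrangement isomorphic to that
of the pseudolines $f_i$, $i\in J$. Since $o\notin W$, the set $\varphi(W)$ is
a closed disc in the plane. The endpoints of the segments $\varphi(\sigma_i)$
lie on its boundary, so they are incident to the unbounded face of the union of
the segments. Any two of the segments already cross, and therefore prolonging
them to lines creates no further intersections. The prolongations run to
infinity inside the unbounded face, and the resulting line arrangement is
isomorphic to $(f_i)_{i\in J}$. This contradicts the assumption that the box is
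bad.
\end{proof}

\section{Drawings with a prescribed outer cell}
\label{sec:plane}

We now close up the curves $a_i$ and $b_i$ in the plane. The following
observation will be used to exclude digons.
\begin{equation}
\label{eq:digon}\tag{$*$}
\parbox{0.85\textwidth}{If two pseudocircles bound a digon, then on each of
them one of the two arcs between their crossings contains no further vertex.}
\end{equation}

Given $\LL$, fix a single box $W=[-1,1]\times[y_0,y_1]$ with
$J=\{1,\dots,m\}$. Choose $M>\max\{|y_0|,|y_1|\}$. By (E3) and the choice of
$K$, we have $a_i>-M$ and $b_i<M$ on all of $\RR$, and the sets $\{a_i\le M\}$
and $\{b_i\ge-M\}$ are compact intervals with $[-1,1]$ in their interior.
Define the closed discs
\begin{align*}
  A_i&=\{(x,y) : a_i(x)\le y\le 2M-a_i(x)\},\\
  B_i&=\{(x,y) : -2M-b_i(x)\le y\le b_i(x)\}.
\end{align*}
Thus $A_i$ is symmetric about the line $y=M$, and $B_i$ is symmetric about the
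line $y=-M$. Let $\PP(\LL)$ consist of the boundaries of these $2m$ discs, with
the unbounded cell as its outer cell.

\begin{theorem}
\label{thm:plane}
The family $\PP(\LL)$ is a simple digon-free intersecting arrangement of $2m$
pseudocircles. It has a convex drawing with the given outer cell if and only if
$\LL$ is stretchable.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:crossings}(a), the curves $\partial A_i$ and $\partial A_j$
cross once below the line $y=M$ and once at the mirror image of this point.
Likewise $\partial B_i$ and $\partial B_j$ cross twice. The upper half of
$\partial A_i$ misses $B_j$, and the lower half of $\partial B_j$ misses $A_i$.
Hence $\partial A_i\cap\partial B_j$ consists of the two crossings of $a_i$ and
$b_j$, and $A_i\cap B_i=L_i$. Together with Lemma~\ref{lem:crossings}(d), this
shows that $\PP(\LL)$ is a simple intersecting arrangement.

Next we apply~\eqref{eq:digon}. The crossings with $\partial A_j$ cut
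$\partial A_i$ into a left and a right arc, and each of them contains a
crossing with $\partial B_i$. The pairs $\partial B_i,\partial B_j$ are
symmetric. Of the two arcs into which $\partial B_j$ cuts $\partial A_i$, the
one inside $B_j$ contains a vertex by Lemma~\ref{lem:crossings}(c), and the
other contains all vertices on the upper half of $\partial A_i$. So there are
no digons.

If $\LL$ is not stretchable, then $W$ is bad. Since $W\subseteq A_i\cup B_i$
for all $i$, Lemma~\ref{lem:straight} shows that every drawing with the given
outer cell has a reflex point.

For the converse we first describe $\PP(\LL)$ combinatorially. Label the
pseudolines so that $f_1(-1)>\dots>f_m(-1)$. Traverse $\partial A_i$
counterclockwise, starting at its leftmost point. We then cross the boundaries
of the following discs, in this order:
\begin{itemize}
\item $B_1,\dots,B_i$;
\item for each $j\ne i$, in the order in which $f_i$ crosses the $f_j$, the
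  pair $A_j,B_j$ if $j<i$ and the pair $B_j,A_j$ if $j>i$;
\item $B_i,\dots,B_m$;
\item the discs $A_j$ with $j\ne i$, in the reverse of their previous order.
\end{itemize}
The starting point lies in $A_{i+1},\dots,A_m$ and in no other disc apart from
$A_i$. This determines the direction of every crossing. The description of
$\partial B_i$ is symmetric, and the outer cell is the cell outside $A_m$ at
its leftmost point. Consequently, the isomorphism type of $\PP(\LL)$, including
the outer cell, depends only on the orders of the crossings along the $f_i$.

Now let $\LL$ be stretchable. After a rotation, a scaling, and possibly a
reflection of a stretching, these orders are realized by affine functions
$f_1,\dots,f_m$. For this choice the functions $a_i$ are convex and the
functions $b_i$ are concave. Hence all the discs $A_i$ and $B_i$ are convex.
\end{proof}

The description in the proof can be computed from $\LL$ in polynomial time.
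With the results of Ringel and Mn\"ev we obtain the following.

\begin{corollary}
\label{cor:plane}
There is a simple digon-free intersecting arrangement of $18$ pseudocircles
with a cell which is not the outer cell of any convex drawing. Deciding whether
a simple digon-free intersecting arrangement has a convex drawing with a given
outer cell is $\exists\RR$-hard.
\end{corollary}

\section{Drawings with an arbitrary outer cell}
\label{sec:sphere}

Lemma~\ref{lem:straight} requires the point $o$ to lie outside the discs
involved. In the first part of this section we combine six copies of the
configuration of Section~\ref{sec:lenses} so that every choice of $o$ is
outside the discs of some copy. In the second part we choose $\LL$ with many
bad boxes.

\subsection{The tetrahedral construction}
\label{subsec:tetra}

The construction uses bundles of parallel pseudocircles which are made to
intersect by local twists. Such bundles appear in the work of Chiu et
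al.~\cite{CFSSSV22} on colorings and of Felsner, Roch, and
Scheucher~\cite{FRS22} on triangles.

Let $\LL$ be given together with a finite set of boxes. We may assume that the
$f_i$ are constant on $(-\infty,-1]$ and on $[1,\infty)$. Choose distinct
constants $M_1,\dots,M_{2m}$ larger than $\varepsilon+\max_{i,x}|f_i(x)|$, and
add to the \emph{main curves} $a_i$ and $b_i$ the \emph{auxiliary curves}
\[
  a'_k=h-M_k,\qquad b'_k=M_k-h\qquad(k=1,\dots,2m).
\]
Each $a'_k$ lies below all the $a_i$, and each $b'_k$ lies above all the $b_i$.
We call the $3m$ curves $a_i,a'_k$ the \emph{$a$-curves} and the other $3m$
curves the \emph{$b$-curves}. Every $a$-curve crosses every $b$-curve exactly
twice. For two main curves this is Lemma~\ref{lem:crossings}(b). If one of the
two curves is auxiliary, then their difference is negative on $[-1,1]$ and
grows strictly to $+\infty$ on both sides. Among the $a$-curves only the main
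curves cross, and they do so over $(-1,1)$, where the auxiliary curves have no
crossings. The same is true for the $b$-curves. Hence no three of the $6m$
curves are concurrent.

Let $R=[-X,X]\times[-Y,Y]$, where $X>1$ is so large that for $|x|\ge X$ all
$a$-curves are positive and all $b$-curves are negative. Take $Y$ so large that
$R$ contains the boxes and all $6m$ curves run from its left side to its right
side without meeting its top or bottom.

Embed the graph of the tetrahedron in the sphere. Around the middle part of
each of its six edges $e$, place a homeomorphic copy $R_e$ of $R$ such that the
$x$-axis runs along $e$ and the upper and lower halves lie in the two faces at
$e$. The copies are pairwise disjoint, and $R_e$ misses the closures of the
other two faces.

For each face $F$ we draw a \emph{bundle} of $3m$ closed curves which run once
along the boundary of $F$. Outside the rectangles they stay in the interior of
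$F$. Let $e_1,e_2,e_3$ be the edges of $F$ in cyclic order, with indices taken
modulo 3. The bundle consists of three \emph{groups} $G_1,G_2,G_3$ of $m$
curves each, and it is drawn as follows.
\begin{itemize}
\item The bundle reaches $R_{e_s}$ with its groups in the order
  $G_s,G_{s+1},G_{s+2}$, listed from the center of $F$ outwards.
\item Inside $R_{e_s}$ it follows the $a$-curves if $F$ contains the upper half
  of $R_{e_s}$, and the $b$-curves otherwise. In both cases $G_s$ follows the
  main curves. So the order within $G_s$ is reversed, and no other two curves
  of the bundle cross.
\item In the corner of $F$ between $R_{e_s}$ and $R_{e_{s+1}}$, the order
  within $G_s$ is first reversed again, with one crossing for each pair and no
  triple points. Then the curves of $G_s$ move outwards in parallel, crossing
  each curve of the other two groups once.
\end{itemize}
After the corner the groups are in the order $G_{s+1},G_{s+2},G_s$, as required
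for the next rectangle. After three corners every curve is back in its initial
position, so it closes up. Let $\TT(\LL)$ be the union of the four bundles. The
\emph{disc} of a curve in the bundle of $F$ is the closed side of the curve
which contains the center of $F$.

\begin{lemma}
\label{lem:tetra}
The family $\TT(\LL)$ is a simple digon-free intersecting arrangement of $12m$
pseudocircles.
\end{lemma}

\begin{proof}
By construction no three curves are concurrent. For each pair of curves we
count the crossings and check~\eqref{eq:digon}.

Two curves of the same group $G_s$ cross once in $R_{e_s}$, over $(-1,1)$, and
once in the following corner. On either curve, one arc between these crossings
leaves $R_{e_s}$ and on its way crosses the auxiliary curves of the other
bundle in $R_{e_s}$. The other arc passes through the two remaining rectangles
at $F$. So both arcs contain vertices.

Two curves from different groups $G_s$ and $G_t$ of the same bundle cross once
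in the corner where $G_s$ moves outwards and once in the corner where $G_t$
does. Each arc between these crossings passes through a rectangle and hence
contains vertices.

Any two faces of the tetrahedron share exactly one edge $e$, and their bundles
meet only in $R_e$. So two curves from different bundles cross exactly twice,
as an $a$-curve and a $b$-curve of~$R_e$. On either curve the arc which leaves
$R_e$ contains vertices. It remains to find a vertex on the arc within $R_e$
for one of the two curves. If both are main curves, it is provided by
Lemma~\ref{lem:crossings}(c). If exactly one is a main curve, then its arc
extends over $[-1,1]$ and crosses the other main curves of its bundle. If the
curves are $a'_k$ and $b'_l$, then the arc of $a'_k$ contains its crossings
with $b_1$, because $b_1<b'_l$.
\end{proof}

\begin{proposition}
\label{prop:reflex}
If the fixed boxes of $\LL$ include $r$ pairwise disjoint bad boxes, then every
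drawing of $\TT(\LL)$, with any outer cell, has at least $r$ reflex points.
\end{proposition}

\begin{proof}
Let the drawing be given by a homeomorphism $\varphi$ from the sphere minus $o$
to the plane. The discs of the bundle of a face $F$ are contained in the union
of the interior of $F$ and the three rectangles at its edges. If $o$ lies in a
rectangle, then only the two bundles passing through this rectangle can have
discs containing $o$. If $o$ lies in no rectangle, then at most one bundle can.
In both cases there are two faces such that no disc of their bundles contains
$o$.

Let $e$ be the common edge of these two faces. Let $A_i$ and $B_i$ be the discs
of the curves which follow $a_i$ and $b_i$ in $R_e$. They do not contain $o$,
so $\varphi(A_i)$ and $\varphi(B_i)$ are the discs bounded by these curves in
the drawing. Inside $R_e$, the disc $A_i$ is the part on and above $a_i$, and
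$B_i$ is the part on and below $b_i$. Outside $R_e$ the two discs are disjoint.
Therefore $A_i\cap B_i=L_i$ and $R_e\subseteq A_i\cup B_i$.

By Lemma~\ref{lem:straight}, the image of each bad box in $R_e$ contains a
reflex point. The images of the $r$ given boxes are pairwise disjoint.
\end{proof}

\subsection{Quadratically many reflex points}
\label{subsec:many}

To obtain many bad boxes we plant copies of Ringel's arrangement in a grid. The
idea of forcing quadratically many bends in polygonal drawings of pseudolines
by many small non-stretchable configurations appears in the work of Eppstein,
van Garderen, Speckmann, and Ueckerdt~\cite{EGSU16}.

\begin{lemma}
\label{lem:grid}
For every integer $q\ge1$ there is a simple arrangement of $9q$ pseudolines
with at least $q^2/8$ pairwise disjoint bad boxes.
\end{lemma}

\begin{proof}
Start with the lines $y=sx+t$ for $s\in\{0,\dots,8\}$ and $t\in\{1,\dots,q\}$.
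An integer point $(x,y)$ lies on nine of them if and only if $1\le y-sx\le q$
for all $s\in\{0,\dots,8\}$. For a given integer $x$ there are
$\max\{0,q-8|x|\}$ such integers $y$. The function $\max\{0,q-8x\}$ is convex,
so the trapezoid rule gives
\[
  \sum_{x\in\mathbb{Z}}\max\{0,q-8|x|\}
  \;\ge\;2\int_0^\infty\max\{0,q-8x\}\,dx\;=\;\frac{q^2}{8}.
\]

Around the intersection points of the lines, choose small pairwise disjoint
axis-parallel rectangles such that each is met only by the lines through its
center, and these lines run from its left side to its right side. They leave
the rectangle in reversed order. Hence we may replace them, inside the
rectangle, by any simple wiring diagram with the same number of wires. At the
points on nine lines we use Ringel's arrangement, and at all other points we
use an arbitrary diagram. To the right of all the rectangles, reverse each of
the nine classes of parallel lines by a simple wiring diagram. After scaling
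the $x$-axis we have a simple arrangement of pseudolines in which each point
formerly on nine lines has become a bad box.
\end{proof}

Lemmas~\ref{lem:tetra} and~\ref{lem:grid} and
Proposition~\ref{prop:reflex}, applied with $m=9q$, yield our main result.

\begin{theorem}
\label{thm:main}
For every integer $q\ge1$ there is a simple digon-free intersecting arrangement
of $n=108q$ pseudocircles such that every drawing, with any outer cell, has at
least $q^2/8=n^2/93312$ reflex points. In particular, none of these
arrangements has a convex drawing, and Conjecture~\ref{conj:G} is false.
\end{theorem}

The order of magnitude in Theorem~\ref{thm:main} cannot be improved.

\begin{proposition}
\label{prop:upper}
For every choice of the outer cell, a simple digon-free intersecting
arrangement of $n\ge3$ pseudocircles has a drawing in which each pseudocircle
is a polygon with at most $2(n-1)$ corners. This drawing has $O(n^2)$ reflex
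points.
\end{proposition}

\begin{proof}
The vertices and edges of the arrangement form a connected plane graph in which
every pseudocircle is a cycle of length $2(n-1)\ge4$. Two edges with the same
endpoints would thus lie on different pseudocircles and bound one of the four
regions formed by these two. No other pseudocircle meets the boundary of this
region, and none lies inside it because the arrangement is intersecting. So the
region would be a digon. Hence the graph is simple, and by F\'ary's
theorem~\cite{Fa48} it has a straight-line drawing with the same embedding and
the same outer face. In this drawing every reflex point is one of the $n(n-1)$
vertices.
\end{proof}

\section{Discussion}
\label{sec:discussion}

By Theorem~\ref{thm:main}, Conjecture~\ref{conj:G} cannot be repaired by
allowing each pseudocircle a bounded number of reflex points, or even $o(n)$ of
them. By Proposition~\ref{prop:upper}, a linear number per pseudocircle is
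enough for simple arrangements. With a prescribed outer cell, the sufficient
condition from Section~\ref{sec:intro} is sharp in the following sense: a
convex drawing exists if one point is interior to all the discs, whereas the
discs of $\PP(\LL)$ are pierced by the two points $(0,M)$ and $(0,-M)$.

We have not tried to minimize the numbers 18 and 108. Moreover, our hardness
proof relies on the outer cell being prescribed. This leaves the following
questions.

\begin{question}
What is the smallest number of pseudocircles in an intersecting arrangement
without a convex drawing?
\end{question}

\begin{question}
Is it $\exists\RR$-hard to decide whether an intersecting arrangement has a
convex drawing if the outer cell may be chosen freely?
\end{question}

\end{document}
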